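\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\fb}{\overline{\varphi}}
\newcommand{\dv}{\operatorname{div}}
\title{Conformal Invariance and the Spectrum of Intermittency in Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find what conformal (M\"obius) symmetry implies for the scaling exponents
$\tau(q)$ of a positive intermittent field in $d$ dimensions, such as the
turbulent dissipation. No Gaussian, cascade or fusion hypothesis is made. If
$\fb$ is the mean logarithmic slope of the smoothed field, then
$\Lambda(q)=q\fb-\tau(q)$ is even and $\Lambda(\Lambda+d)$ is a convex
function of $q^2$. In particular, the most singular structures have
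multifractal codimension at least $d/2$. In the limit of weak intermittency
there is no other restriction. A non-degenerate log-infinitely divisible
spectrum belongs to a conformal field exactly when its generator is symmetric.
\end{abstract}

\bigskip PACS number: 47.27

\section{Introduction}

This paper asks which kinds of intermittency are compatible with conformal
symmetry. Kolmogorov \cite{K62} proposed that the scale symmetry, although
broken for the turbulent fields themselves, survives for their ratios. The
idea has been developed into the theory of hidden scale invariance \cite{MT}.
Kuzmin \cite{Ku} extended it to the conformal group. Assuming in addition
Gaussian statistics, he arrived at the log-normal model and at the relation
$\mu=2\fb$ between the intermittency parameter and the mean logarithmic slope
of the dissipation.

Later work has also tied conformal symmetry to log-normality. Gaussian
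multiplicative chaos transforms covariantly under M\"obius maps \cite{DKRV}.
Padayasi and Gruzberg \cite{PG}, following \cite{BWZ}, derived a parabolic
spectrum in every dimension $d\ge2$ from conformal invariance and Abelian
fusion. They note that the fusion hypothesis cannot be verified in turbulence,
and it is disputed at the quantum Hall transition \cite{MSZ}. Without it, the
only general restriction known to us is a reflection symmetry of the spectrum
\cite{GLMZ,PG}. On the other side, Poisson systems of spheres and loops give
non-Gaussian covariant correlation functions and fields \cite{FK,CGPR,Ma}.

We use the symmetry alone. Section 2 shows that the transformation law of
\cite{Ku} admits only trivial fields, and replaces it with a consistent one.
Section 3 contains the main result, a convexity law for the exponents of every
conformal field (Theorem 1), and its converse for weak intermittency
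(Theorem 2). The relation $\mu=2\fb$ becomes, to leading order, the extreme
case of a general inequality. Section 4 classifies the conformal
log-infinitely divisible spectra (Theorem 3).

The symmetry remains a hypothesis, and we do not derive it from the
Navier--Stokes equations. The obstruction found by Oz \cite{Oz} concerns
velocity correlations, whereas we deal with ratios of the dissipation. Recent
numerical studies disagree even on the scale invariance of the dissipation
cascade \cite{RC,BMMR}.

\section{Scale and conformal invariance of ratios}

Below, $C$ and $c$ are positive constants, and $f\asymp g$ means
$cg\le f\le Cg$.

\subsection{Conformal symmetry for sphere averages}

Let $\varepsilon(x,l)$ be the dissipation smoothed over the scale $l$ near
$x\in\R^d$. The ratios $\varepsilon(x,l)/\varepsilon(x,L)$ are determined by
the slope
\[
\varphi(x,l)=\frac{\partial\ln\varepsilon(x,l)}{\partial\ln l}.
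\]
In \cite{Ku} the smoothing is over a sphere, and $\varphi$ is taken to be an
invariant scalar on the space of spheres. This gives
\begin{equation}
\av{\varphi(x_1,l_1)\varphi(x_2,l_2)}
=\Phi\left(\frac{l_1^2+l_2^2-r^2}{l_1l_2}\right),\qquad r=|x_1-x_2|.
\label{old}
\end{equation}

The argument of $\Phi$ equals 2 for coinciding spheres. It also equals 2 for
internally tangent spheres, where $r=|l_1-l_2|$. For such a pair,
$\av{(\varphi_1-\varphi_2)^2}=2\Phi(2)-2\Phi(2)=0$. Any two spheres are
internally tangent to a third one, whose diameter runs along their line of
centres from the left end of one to the right end of the other. Hence
\emph{a field of finite variance that obeys (\ref{old}) depends neither on $x$
nor on $l$.} The symmetry has to be imposed in another way.

\subsection{Conformal symmetry for the dissipation measure}

We regard the unsmoothed dissipation as a nonzero random measure $M$ on
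$\R^d$. An element $g$ of the M\"obius group $G$, with local dilatation
$|g'|$, acts on measures of weight $\alpha$ by
\[
\int f\,dM^g=\int f(gy)\,|g'(y)|^\alpha M(dy).
\]
The uniform measure is invariant for $\alpha=d$. We allow any $\alpha>d/2$.
Since only ratios are to be invariant, we call $M$ a \emph{conformal field}
if, for every $g$, the measures $M^g$ and $M$ have the same law modulo a
spatially constant factor.

A filter adapted to this action makes the definition explicit. For $z=(x,l)$
put
\begin{equation}
K(z,y)=\frac{l}{l^2+|x-y|^2},\qquad u(z)=\int K(z,y)^\alpha M(dy),\qquad
\varepsilon(x,l)=c_\alpha l^{\alpha-d}u(z). \label{u}
\end{equation}
The integral converges at infinity because an inversion turns that part into
the mass of a bounded set. The field $\varepsilon$ is the convolution of $M$
with the normalized filter $c_\alpha l^{-d}(1+x^2/l^2)^{-\alpha}$, and it
tends weakly to $M$ as $l\to0$.

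The points $z$ form the hyperbolic space $\Hy$ with the metric
$(dx^2+dl^2)/l^2$. Its distance $\rho$ is given by
\[
2\cosh\rho(z_1,z_2)=\frac{l_1^2+l_2^2+r^2}{l_1l_2},
\]
which differs from the argument in (\ref{old}) by the sign of $r^2$. The group
$G$ acts as the group of isometries of $\Hy$, and $K(gz,gy)|g'(y)|=K(z,y)$.
Thus $u^g(gz)=u(z)$. So $M$ is conformal if and only if \emph{the joint law of
the differences of $h=\ln u$ is invariant under the isometries of $\Hy$.}

From now on $\nabla$, $\dv$ and $\Delta$ refer to $\Hy$, and $o=(0,1)$. As in
the theory of conformal densities \cite{Su}, the kernel $K(\cdot,y)$ is an
isometric image of a multiple of the function $l$. Therefore
\begin{equation}
\Delta u=\alpha(\alpha-d)u,\qquad |\nabla h|\le\alpha,\qquad
|\nabla^ku|\le C_ku, \label{eig}
\end{equation}
with non-random $C_k$. In particular, the ratios have moments of all orders.

\subsection{Exact relations of low order}

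Call a field \emph{invariant} if it is built covariantly from the differences
of $h$. The mean of an invariant vector field $V$ is fixed by the rotations
about every point, so it vanishes. When $V$ and its derivatives are bounded,
we obtain the rule of integration by parts
\begin{equation}
\av{\dv V}=0. \label{div}
\end{equation}

We have $\varphi=\alpha-d+l\partial_lh$, and $l\partial_lh$ is one of the
$d+1$ components of the isotropic vector $\nabla h$. Averaging
$\Delta h+|\nabla h|^2=\alpha(\alpha-d)$ gives
\begin{equation}
\fb=\av{\varphi}=\alpha-d,\qquad
\av{(\varphi-\fb)^2}=\frac{\fb(\fb+d)}{d+1}. \label{var}
\end{equation}
So $\fb\ge0$, with equality only for the uniform field. The function
$D=\av{(h(z_1)-h(z_2))^2}$ depends only on $\rho$, and (\ref{old}) is replaced
by $\av{\varphi_1\varphi_2}=\fb^2-\frac12l_1l_2\partial_{l_1}\partial_{l_2}D(\rho)$.

For two points at distance $\rho$, let
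\[
Z(q,\rho)=\av{e^{q(h(z_1)-h(z_2))}},\qquad
\Lambda(q)=\limsup_{\rho\to\infty}\frac{\ln Z(q,\rho)}{\rho}.
\]
By (\ref{u}),
\begin{equation}
\av{\left(\frac{\varepsilon(x,l)}{\varepsilon(x,L)}\right)^q}
=\left(\frac lL\right)^{q\fb}Z\left(q,\ln\frac Ll\right). \label{mom}
\end{equation}
We define $\tau(q)=q\fb-\Lambda(q)$. Whenever the moment (\ref{mom}) scales as
a power of $l/L$, this is its exponent.

Some isometry exchanges $z_1$ and $z_2$, so $Z$ is even in $q$, and hence
$Z\ge1$. This is the counterpart, for ratios, of the reflection symmetry of
\cite{GLMZ,PG}. By H\"older's inequality and (\ref{eig}), $\Lambda$ is convex
and $|\Lambda'|\le\alpha$. Also, $\ln Z$ is Lipschitz in $\rho$.

For $\beta\ge0$, the radial solution of $\Delta\phi=\beta(\beta+d)\phi$ with
$\phi(0)=1$ is the average $\phi_\beta(\rho)$ of
$(\cosh\rho+\cos\vartheta\sinh\rho)^\beta$ over directions. It satisfies
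$\phi_\beta\asymp e^{\beta\rho}$. Equation (\ref{eig}) gives
$Z(1,\rho)=\phi_{\fb}(\rho)$. Altogether,
\begin{equation}
\Lambda(-q)=\Lambda(q)\ge0,\qquad\Lambda(0)=0,\qquad\Lambda(1)=\fb.
\label{basic}
\end{equation}
The last relation is the conservation of the mean flux, $\tau(1)=0$.

For $q\ge1$ the exponents are the same for ordinary sphere averages. To see
this, let $n(l)$ be the $L^q$ norm of $M(B(0,l))/u(o)$, and write
$Z=Z(q,-\ln l)$. Clearly $n(l)\le(2l)^\alpha Z^{1/q}$. In the other direction,
the region $|y|>1$ contributes at most $(2l)^\alpha$ to $u(0,l)/u(o)$. Cover
the rest by balls of radius $l$ with centres $x_j=cjl$, $j\in\Z^d$. For these
centres $u(x_j,1)\asymp u(o)$. Homogeneity and Minkowski's inequality give
\[
Z^{1/q}\le(2l)^\alpha+Cl^{-\alpha}n(l)\sum_j(1+|j|)^{-2\alpha}.
\]
The sum converges and $Z\ge1$, so $n(l)\asymp l^\alpha Z^{1/q}$ for small $l$.
Thus a sphere average in the numerator of (\ref{mom}) changes the moment only
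by a bounded factor.

\section{Conformal theory for the scaling exponents}

\subsection{Exponents of arbitrary order}

We study the combination
\[
\lambda(q)=\Lambda(q)\,(\Lambda(q)+d),
\]
which is the conformal Casimir eigenvalue for the dimension $-\Lambda(q)$. We
first identify it as a growth rate under the heat flow $P_s=e^{s\Delta}$. Put
\[
Y(q,s)=\av{e^{-qh}P_se^{qh}}=\int Z(q,\rho)\,\pi_s(d\rho),
\]
where $\pi_s$ is the radial distribution of the heat kernel. Then
\begin{equation}
\limsup_{s\to\infty}s^{-1}\ln Y(q,s)=\lambda(q). \label{heat}
\end{equation}
Indeed, for $\beta>\Lambda(q)$ we have $Z\le C\phi_\beta$, and so
$Y\le Ce^{s\beta(\beta+d)}$. For the opposite bound we use the estimate of
\cite{DM}: the heat kernel of $\Hy$ is uniformly comparable to
\[
s^{-(d+1)/2}(1+\rho)(1+\rho+s)^{d/2-1}e^{-(\rho+sd)^2/4s}.
\]
The area of a large sphere grows as $e^{\rho d}$. Hence, for fixed $\rho/s>0$,
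\[
\ln\pi_s([\rho,\rho+1])=-\frac{(\rho-sd)^2}{4s}+O(\ln s).
\]
Take $\rho_n\to\infty$ along which the upper limit $\Lambda=\Lambda(q)$ is
attained, and set $s_n=\rho_n/(2\Lambda+d)$. Then
$s_n^{-1}\ln Y(q,s_n)\ge\Lambda(2\Lambda+d)-\Lambda^2-o(1)$, which proves
(\ref{heat}).

We now show that, for each fixed $T>0$, the function
\[
F_T(p)=p\ln Y(p,T/p),\qquad p>0,
\]
is convex in $p^2$. For principal eigenvalues of periodic operators, a
convexity of this kind follows from Nadin's variational formula \cite{Na}, and
a similar rescaling of currents underlies the thermodynamic uncertainty
relation \cite{GHPE}. Here there is no compactness, and a principal
eigenfunction need not exist. We therefore work at finite time, adapting the
hydrodynamic form of the Schr\"odinger problem (see \cite{CT}).

For $0\le s\le T$ define
\[
a^p_s=\frac1p\ln P_{(T-s)/p}e^{ph},\qquad b^p_s=\frac1p\ln P_{s/p}e^{-ph}.
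\]
They satisfy $a^p_T=h$, $b^p_0=-h$ and
\begin{equation}
\partial_sa^p=-\frac1p\Delta a^p-|\nabla a^p|^2,\qquad
\partial_sb^p=\frac1p\Delta b^p+|\nabla b^p|^2. \label{hj}
\end{equation}
The heat kernel is invariant and has Gaussian tails. By (\ref{eig}), the
fields $a^p-h$ and $b^p+h$ are therefore invariant and bounded, with all their
derivatives, by non-random constants. This justifies differentiation under the
mean and each use of (\ref{div}) below.

Fix $q>0$ and put
\[
w=\frac{e^{q(a^q+b^q)}}{Y(q,T/q)},\qquad S=\frac{a^q-b^q}{2}.
\]
The fields $w$ and $\nabla S$ are invariant, and (\ref{hj}) gives
\begin{equation}
\partial_sw=-2\dv(w\nabla S). \label{cont}
\end{equation}
Thus $\av{w_s}=\av{w_0}=1$. The entropy $H_s=\av{w_s\ln w_s}$ is non-negative
by Jensen's inequality, and
\[
\frac{dH_s}{ds}=2\av{w\nabla S\cdot\nabla\ln w}.
\]

Now take any $p>0$, and let $V=\nabla S+(2p)^{-1}\nabla\ln w$. From
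(\ref{hj}), (\ref{cont}) and (\ref{div}),
\begin{align*}
\frac d{ds}\av{w(a^p-h)}
&=\av{w\left(2V\cdot\nabla a^p-|\nabla a^p|^2-2\nabla S\cdot\nabla h\right)}\\
&\le\av{w\left(|V|^2-2\nabla S\cdot\nabla h\right)}\\
&=\av{w\left(|\nabla S|^2-2\nabla S\cdot\nabla h\right)}
+\frac1{2p}\frac{dH_s}{ds}+\frac{\av{w|\nabla\ln w|^2}}{4p^2}.
\end{align*}
For $p=q$ we have $V=\nabla a^q$, and equality holds. Integration over $[0,T]$
gives
\[
\av{w_0(a^p_0-h)}\ge A-\frac{H_T-H_0}{2p}-\frac I{p^2},
\]
where
\[
A=\int_0^T\av{w\left(2\nabla S\cdot\nabla h-|\nabla S|^2\right)}ds,\qquad
I=\frac14\int_0^T\av{w|\nabla\ln w|^2}ds
\]
do not depend on $p$. Jensen's inequality with the weight $w_0$ gives
\[
\ln Y(p,T/p)=\ln\av{e^{p(a^p_0-h)}}\ge p\av{w_0(a^p_0-h)}-H_0,
\]
again with equality at $p=q$. Combining the two bounds,
\begin{equation}
F_T(p)\ge Ap^2-\frac{H_0+H_T}{2}\,p-I,\qquad\text{with equality at }p=q.
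\label{minor}
\end{equation}
Since $H_0+H_T\ge0$, the right side is a convex function of $p^2$. There is
such a touching lower bound for every $q$. So $F_T$ is a supremum of convex
functions of $p^2$, and is itself one. By (\ref{heat}),
$\lambda(p)=\limsup_{T\to\infty}F_T(p)/T$. An upper limit of convex functions
is convex, and $\lambda$ is continuous at zero. We have proved the main result.

\begin{theorem}
For every conformal field in any dimension $d\ge1$, the function
$\Lambda(q)=q\fb-\tau(q)$ satisfies (\ref{basic}), and
$\Lambda(q)(\Lambda(q)+d)$ is a convex function of $q^2$.
\end{theorem}

\subsection{Intermittency parameter and the most singular structures}

Since $\lambda(0)=0$, the ratio $\lambda(q)/q^2$ does not decrease for $q>0$.
Comparison with $q=1$ gives
\begin{equation}
\tau(q)\le q\fb+\frac d2-\sqrt{\frac{d^2}4+q^2\fb(\fb+d)},\qquad|q|\ge1,
\label{bound}
\end{equation}
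and the opposite inequality for $|q|\le1$. For the intermittency parameter
$\mu=-\tau(2)$ this reads
\begin{equation}
\mu\ge\sqrt{\frac{d^2}4+4\fb(\fb+d)}-\frac d2-2\fb
=2\fb-\frac{12}{d}\fb^2+O(\fb^3). \label{mu}
\end{equation}
To leading order, the log-normal value $\mu=2\fb$ of \cite{Ku} is the smallest
that the symmetry permits.

Suppose the field is not uniform, so that
$\gamma=\lim_{q\to\infty}\Lambda(q)/q\ge\fb>0$. The ratio $\lambda(q)/q^2$
increases to $\gamma^2$. Hence
$\Lambda(q)\le\sqrt{\gamma^2q^2+d^2/4}-d/2$, and
\begin{equation}
C_\infty=\lim_{q\to\infty}\left[\tau(q)-q\tau'(\infty)\right]
=\lim_{q\to\infty}\left[\gamma q-\Lambda(q)\right]\ge\frac d2. \label{codim}
\end{equation}
The limit exists by convexity and may be infinite. In the multifractal
formalism, $C_\infty$ is the codimension of the most singular structures. In
three dimensions the bound leaves room for filaments and excludes sheets.

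Several familiar spectra therefore belong to no conformal field in $d=3$. The
$\beta$-model \cite{FSN} with dimension between $3/2$ and 3 violates
(\ref{codim}). So do the sheet model of \cite{MB} and the $p$-model \cite{MS},
both with $C_\infty=1$. The $p$-model satisfies (\ref{basic}), so the
reflection symmetry alone would not exclude it. The She--Leveque spectrum
\cite{SL}, $\tau=-2q/3+2-2(2/3)^q$, satisfies (\ref{codim}) but violates
(\ref{basic}).

\subsection{Weakly intermittent conformal fields}

Consider a sequence of conformal fields such that
\begin{equation}
0<\fb_n\to0,\qquad \Lambda_n(q)/\fb_n\to F(q^2)<\infty\quad\text{for all }q.
\label{weak}
\end{equation}
The log-normal model has $F(s)=s$. In general
$\lambda_n(q)/(\fb_nd)\to F(q^2)$. By Theorem 1, $F$ is convex and
non-negative, with $F(0)=0$ and $F(1)=1$. We show in three steps that every
such $F$ occurs.

\emph{Fields from closed manifolds.} This step uses the known twisted
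conformal densities (cf.\ \cite{BL}). Let $\Gamma\backslash\Hy$ be a closed
manifold, and let $\omega$ be a closed one-form on it with primitive $h_0$ on
$\Hy$. The operator
\[
L_q=e^{-qh_0}\Delta e^{qh_0}
=\Delta+2q\,\omega\cdot\nabla+q\dv\omega+q^2|\omega|^2
\]
acts on the manifold. It has a positive eigenfunction $f_q$ with eigenvalue
$\lambda_\omega(q)$. This eigenvalue depends only on the cohomology class of
$\omega$. It lies between the extreme values of $L_qf/f$ for any smooth $f>0$.

Suppose $\lambda_\omega(1)>0$, and write it as $\alpha(\alpha-d)$ with
$\alpha>d$. Every positive solution of $\Delta u=\alpha(\alpha-d)u$ has the
form (\ref{u}), apart from a possible atom at infinity \cite{Su}. Put
$u(z)=(f_1e^{h_0})(gz)$, with $g$ uniformly distributed on $\Gamma\backslash G$.
Elements of $\Gamma$ only multiply $u$ by constants, so its ratios are well
defined and have an invariant law. Almost surely no atom lies at infinity. We
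obtain a conformal field with $h-h_0\circ g$ bounded. Hence
$Y(q,s)\asymp e^{s\lambda_\omega(q)}$, and (\ref{heat}) gives
$\lambda=\lambda_\omega$.

\emph{Slow modulation.} In every dimension $d+1\ge2$, some closed hyperbolic
manifold has a fundamental group that maps onto a non-abelian free group
\cite{Lu}. Passing to a finite cover, we get for any $k$ a closed hyperbolic
manifold $\mathcal N$ and a map to a bouquet of $k+1$ circles that is onto on
fundamental groups.

The first $k$ circles define a $\Z^k$-cover $\widehat{\mathcal N}$. By Hodge
theory it carries harmonic functions $\xi=(\xi^1,\dots,\xi^k)$ that are shifted
by $j$ under the translation $j\in\Z^k$. The matrix $B^{ab}$ of cell averages
of $\nabla\xi^a\cdot\nabla\xi^b$ is positive definite. The last circle lifts to
one loop for each $j$. Pulling back a bump form from that loop gives closed,
compactly supported forms $\omega_j$ on $\widehat{\mathcal N}$, which are
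translates of one another. On some closed curve their periods are
$\delta_{j0}$.

Call an object \emph{odd} if the translation $j$ multiplies it by
$(-1)^{j_1}$. Odd objects live on a double cover $\mathcal N_2$ of
$\mathcal N$, where odd functions have zero average. The odd form
$\sum_j(-1)^{j_1}\omega_j$ is not exact. So it equals $\theta+d\chi$, where
$\theta$ and $\chi$ are odd and $\theta\ne0$ is harmonic. Rescale the
$\omega_j$ so that $|\theta|^2$ has average 1.

Let $\sigma$ be a smooth function on the torus $\R^k/\ell\Z^k$, with integer
$\ell$. For even $n$, consider on $\widehat{\mathcal N}/n\ell\Z^k$ the closed
form
\[
\omega=\frac1n\sum_j(-1)^{j_1}\sigma(j/n)\,\omega_j
-\frac1n\,d\bigl(\sigma(\xi/n)\chi\bigr).
\]
On the support of $\omega_j$ the difference $j-\xi$ is bounded. Taylor's
formula gives, in the $C^1$ norm,
\[
\omega=n^{-1}\sigma\,\theta+n^{-2}\partial_a\sigma\,\theta^a+O(n^{-3}).
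\]
Here the forms $\theta^a$ are odd, and functions on the torus are evaluated at
$\xi/n$.

Let $E(s)$ be the top eigenvalue of $B^{ab}\partial_a\partial_b+s\sigma^2$ on
the torus, and let $f>0$ be its eigenfunction for $s=q^2$. Since $\Delta\xi=0$
and $\dv\theta=0$,
\[
n^2L_q[f(\xi/n)]=\nabla\xi^a\cdot\nabla\xi^b\,\partial_a\partial_bf
+q^2|\theta|^2\sigma^2f+\dots+O(n^{-1}),
\]
where the dots are functions of $\xi/n$ multiplied by odd functions. So the
right side equals $E(q^2)f+\sum_ig_i(\xi/n)\eta_i+O(n^{-1})$. The sum is
finite, the $g_i$ are smooth, and each $\eta_i$ has zero average on
$\mathcal N_2$. The corrected function
\[
\tilde f=f-n^{-2}\sum_ig_i\,\Delta^{-1}\eta_i
\]
is positive for large $n$ and satisfies
$n^2L_q\tilde f/\tilde f=E(q^2)+O(n^{-1})$. Therefore
$n^2\lambda_\omega(q)\to E(q^2)$. If $\sigma\not\equiv0$, then $E(1)>0$, and
(\ref{weak}) holds with $F=E/E(1)$.

\emph{Choice of the modulation.} The given $F$ is a limit of maxima of
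finitely many of its tangent lines,
\[
F_*(s)=\max_{0\le i\le i_0}(A_is-I_i),\qquad I_0=0,\quad
A_i\ge A_0\ge0,\quad I_i>0\ \ (i\ge1).
\]
Choose linear coordinates in which $B$ is the identity. In the torus place
balls of radii $r_i=k/(2\sqrt{I_i})$, $i\ge1$, at mutual distances of order
$\ell$. Let $\sigma^2=A_0$ outside the balls. In the $i$th ball let
$A_0\le\sigma^2\le A_i$, with $\sigma^2=A_i$ up to the radius $(1-1/k)r_i$.

The first Dirichlet eigenvalue of the unit ball of $\R^k$ is $(1+o(1))k^2/4$
as $k\to\infty$. Using a constant and the Dirichlet eigenfunctions as trial
functions, we get
\[
E(s)\ge\max_i\bigl(A_is-(1+o(1))I_i\bigr).
\]
For the upper bound take a partition of unity $\sum\chi_m^2=1$ with
$\sum|\partial\chi_m|^2=O(\ell^{-2})$, each piece lying in a Euclidean patch
that meets at most one ball. Then
$\int|\partial f|^2\ge\sum\int|\partial(\chi_mf)|^2-O(\ell^{-2})\int f^2$. In
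each patch apply Hardy's inequality
$\int|\partial f|^2\ge\frac14(k-2)^2\int f^2/r^2$, with $r$ measured from the
centre of the ball. This gives
\[
E(s)\le\max_i\bigl(A_is-(1-2/k)^2I_i\bigr)+O(\ell^{-2}).
\]
Hence $E\to F_*$ when first $\ell\to\infty$ and then $k\to\infty$. All these
limits are locally uniform by convexity, so a diagonal sequence gives
(\ref{weak}) for $F$ itself.

\begin{theorem}
In every dimension, a finite function $F$ on $[0,\infty)$ is a limit
(\ref{weak}) of conformal spectra if and only if it is convex and
non-negative, with $F(0)=0$ and $F(1)=1$.
\end{theorem}

\section{Non-Gaussian conformal cascades}

At finite intermittency we can settle the log-infinitely divisible case. Let
$\kappa_0(q)$ be the logarithm of the moment generating function of a
non-constant infinitely divisible variable, the generator. We suppose that it
is finite for all real $q$, that $\kappa_0(1)=0$, and that the usual
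non-degeneracy condition $\kappa_0'(1)<d$ holds.

If a conformal field has $\tau=-\kappa_0$ near $q=0$, then (\ref{basic}) shows
that $\kappa(q)=\kappa_0(q)-q\kappa_0'(0)$ is even. So the generator is
symmetric about its mean. Conversely, let $\kappa$ be even, and hence
non-negative. Define
\[
\alpha=d+\kappa(1),\qquad \kappa'(q_*)=\alpha.
\]
Non-degeneracy means that $q_*>1$. We construct a conformal field with this
spectrum. The geometry is that of the sphere model \cite{FK} and of the
L\'evy--Chentsov field \cite{TKU}.

\subsection{Cascade with an outer scale}

A \emph{wall} is a sphere $|y-y_0|=R$ together with the hemisphere above it in
$\Hy$. Let $Q$ be the unit ball of $\R^d$. The measure
$dm=|Q|^{-1}R^{-d-1}dy_0\,dR$ on walls is $G$-invariant \cite{FK}. Let $N$ be a
noise on the walls, independent on disjoint sets, with
\[
\av{e^{qN(A)}}=e^{\kappa(q)m(A)},\qquad \widehat N(A)=N(A)-\kappa(1)m(A).
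\]
Thus the action of $G$ on spheres used in \cite{Ku} is a symmetry of the
noise, although it is not one of $\varphi$.

The walls with $2^{-n}<R\le1$ that enclose $y$ form a set $J_n(y)$ of measure
$n\ln2$. The measures $M^{(n)}(dy)=e^{\widehat N(J_n(y))}dy$ form a
martingale. Write $W_n=M^{(n)}(Q)$ and $W=\lim W_n$. We need
\begin{equation}
\sup_n\av{W_n^{q_*}}<\infty,\qquad\av{W^p}<\infty\quad(p<0). \label{W}
\end{equation}
Such bounds are standard for cascades \cite{BM,RSV,Mo}. We include a proof for
the present geometry.

Let $p=q_*$ and $\delta=\alpha p-\kappa(p)-d$. Then $\delta>0$, since
$\alpha q-\kappa(q)$ increases on $[1,q_*]$ from the value $d$. Cut $Q$ into
cells $Q_j$ by the dyadic grid of step $2^{-n}$, and put
$\zeta_j=M^{(n)}(Q_j)+M^{(n+1)}(Q_j)$. Jensen's inequality gives
$\sum_j\av{\zeta_j^p}\le C2^{-n\delta}$. Given the noise with $R>2^{-n}$, the
contributions of the cells to $W_{n+1}-W_n$ are centred and split into a
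bounded number of families, each with independent members. The
Marcinkiewicz--Zygmund inequality and
$\sum\zeta_j^2\le(W_n+W_{n+1})\max\zeta_j$ give
\[
\av{|W_{n+1}-W_n|^p}\le C\av{\Bigl(\sum\zeta_j^2\Bigr)^{p/2}}
\le C2^{-n\delta/2}\av{W_{n+1}^p}^{1/2}.
\]
The norms $\|W_n\|_p$ are finite and do not decrease. Summing over $n$ gives
$\|W_n\|_p\le C+C\|W_n\|_p^{1/2}$, which proves the first bound.

For the second, take two balls of radius $1/8$ in $Q$ with centres at distance
1. No wall with $R\le1/8$ encloses points of both. So
\[
W\ge\sum_{i=1,2}\int e^{\widehat N(J_3(y))}M_i(dy),
\]
where $M_1$, $M_2$ and the weight are independent, and each $M_i$ has total
mass distributed as $8^{-d}W$. Hence $\Pr(W=0)\le\Pr(W=0)^2$. Since
$\av W>0$, we have $W>0$ almost surely. For $f(s)=\av{e^{-sW}}$, Jensen's
inequality in each integral gives
\[
f(s)\le2\Pr\left\{e^{\widehat N(J_3(0))}<8^ds^{-1/4}\right\}+f(s^{3/4})^2.
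\]
The first term decays faster than any power. Fix $k>0$ and write
$g(s)=\max(f(s),s^{-k})=s^{-r(s)}$. For large $s$ we have
$f(s^{4/3})\le2g(s)^2\le g(s)^{3/2}$, and so
$r(s^{4/3})\ge\min(9r(s)/8,k)$. Under iteration $r$ reaches $k$. By
monotonicity $f(s)=O(s^{-3k/4})$. As $k$ is arbitrary, (\ref{W}) follows.

\subsection{Conformal cascade}

Let $[z,z']$ be the set of walls that separate $z$ from $z'$, where $z'$ may
lie on the boundary. A wall that crosses the vertical axis at
$z_s=(0,e^{-s})$ has its centre at some point $e^{-s}v$. In these coordinates
\begin{equation}
dm=|Q|^{-1}(1+|v|^2)^{-d/2-1}\,dv\,ds. \label{crofton}
\end{equation}
The integral over $v$ equals 1, so $m([z,z'])=\rho(z,z')$.

Put $X(z)=N([o,z])$. Let $N_z$ be the noise $N$ with its sign reversed on
$[o,z]$. \emph{Because $\kappa$ is even, $N_z$ has the same law as $N$.} For a
set $U$ of walls of finite measure, define
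\[
\nu_z^U(dy)=e^{\widehat N_z([z,y]\cap U)}K(z,y)^d\,dy.
\]
This is a martingale as $U$ increases.

For $y\in Q$, the walls of $[o,y]$ with $R\le1$ are exactly those of the
previous subsection. Those with $R>1$ lie in the set $\bigl||y_0|-R\bigr|\le1$,
which has finite measure. They contribute an independent factor whose moments
of every order are bounded uniformly in $y$ and $U$. Jensen's inequality gives
$\av{\nu_o^U(Q)^p}\le C\av{W^p}$ for $p=q_*$ and for $p<0$. The inversion in
the unit sphere fixes $o$ and gives the same bound outside $Q$.

The martingale is thus uniformly integrable, and by invariance this holds at
every $z$. Its limit $\nu_z$ has conditional mean $\nu_z^U$ given the noise on
$U$. Therefore the limit does not depend on how $U$ exhausts the walls.

The set $[z,y]$ is the symmetric difference of $[o,y]$ and $[o,z]$. Hence, for
$U\supset[o,z]$,
\begin{align*}
N_z([z,y]\cap U)&=N([o,y]\cap U)-X(z),\\
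m([z,y]\cap U)-m([o,y]\cap U)
&=\lim_{z'\to y}\bigl(\rho(z,z')-\rho(o,z')\bigr)=\ln\frac{K(o,y)}{K(z,y)}.
\end{align*}
With $M(dy)=K(o,y)^{-\alpha}\nu_o(dy)$, these identities give
\begin{equation}
\nu_z(dy)=e^{-X(z)}K(z,y)^\alpha M(dy). \label{nu}
\end{equation}

For $g\in G$, the noise $N'(A)=N_{go}(gA)$ has the law of $N$. The measure
$\nu_o$ built from it is the image of $\nu_{go}$ under $g^{-1}$. By
(\ref{nu}), the corresponding function (\ref{u}) is
\[
u'(z)=\int\left(\frac{K(gz,y)}{K(go,y)}\right)^\alpha\nu_{go}(dy)
=e^{-X(go)}u(gz).
\]
So the ratios of $u\circ g$ and of $u$ have the same law, and $M$ is a
conformal field of weight $\alpha$.

\subsection{Exponents of the conformal cascade}

For $k\in\Z$ put $X_k=X(z_k)$ and $V_k=\nu_{z_k}\{e^{-k-1}<|y|\le e^{-k}\}$.
By (\ref{nu}), for integer $t$,
\begin{equation}
u(z_t)\asymp\sum_ke^{-\alpha|t-k|}e^{X_k}V_k. \label{sum}
\end{equation}
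The sequence $X_k$ has independent increments, and
$\av{e^{qX_k}}=e^{|k|\kappa(q)}$. The $V_k$ have a common law with finite
moments of all orders $p\le q_*$. For $p<0$, this follows by choosing $g$ with
$gQ$ inside the shell of $V_0$. Then (\ref{nu}) gives
$V_0\ge ce^{X(go)}\nu_{go}(gQ)$, and the last factor has the law of
$\nu_o(Q)$.

The wall $(s,v)$ encloses $y$ if and only if
$\sinh(s+\ln|y|)<v\cdot y/|y|$. So, among the walls that cross the axis, $V_k$
depends only on those in
\[
D_k=\{|s-k|\le1+\operatorname{arsinh}|v|\}.
\]
By (\ref{crofton}), $m(D_k)$ is finite and independent of $k$.

Let $\Theta=q_1X_t+q_2X_k$, and let $\Xi\ge0$ be a function of two variables
$V_i,V_j$. Split $\Theta=\Theta'+\Theta''$, where $\Theta'$ comes from
$D_i\cup D_j$. Then $\Theta''$ is independent of $(\Theta',\Xi)$, and
$\langle e^{\Theta''}\rangle\le\langle e^\Theta\rangle$ because $\kappa\ge0$.
H\"older's inequality gives, for any $r>1$,
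\begin{equation}
\av{e^\Theta\Xi}\le C\|\Xi\|_r\av{e^\Theta}, \label{dec}
\end{equation}
with $C$ independent of $i,j,k,t$.

Let $0<q<q_*$ and $t\ge0$. For the upper bound use $u(z_0)\ge cV_0$. By
(\ref{dec}),
\[
\av{\left(e^{-\alpha|t-k|}e^{X_k}V_k/V_0\right)^q}
\le Ce^{t\kappa(q)}e^{-(\alpha q-\kappa(q))|t-k|}.
\]
Here $\kappa(q)\le q\kappa'(q)<\alpha q$. We sum over $k$ in (\ref{sum}), using
Minkowski's inequality for $q\ge1$ and subadditivity for $q<1$. This gives
$Z(q,t)\le Ce^{t\kappa(q)}$.

For the lower bound, let $\av\cdot_t$ be the mean with the weight
$e^{qX_t-t\kappa(q)}$. Choose $0<\delta<1$ such that
$b=\kappa(q+\delta)-\kappa(q)<\alpha\delta$. By convexity $\kappa(\delta)\le b$,
so $\av{e^{\delta X_k}}_t\le e^{b|k|}$. Then (\ref{sum}) and (\ref{dec}) give
\[
\av{u(z_0)^\delta}_t\le C\sum_ke^{(b-\alpha\delta)|k|}\le C,\qquad
\av{V_t^{-1}}_t\le C.
\]
Hence $V_t/u(z_0)\ge c$ with weighted probability at least $1/2$. Since
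$u(z_t)\ge ce^{X_t}V_t$, we get $Z(q,t)\ge ce^{t\kappa(q)}$.

Evenness in $q$ and the Lipschitz bound in $\rho$ now give
$Z(q,\rho)\asymp e^{\rho\kappa(q)}$ for all $|q|<q_*$ and $\rho\ge0$. Beyond
$q_*$, convexity and $|\Lambda'|\le\alpha$ force $\Lambda'=\alpha$.

\begin{theorem}
Under the stated conditions on $\kappa_0$, a conformal field with
$\tau=-\kappa_0$ near $q=0$ exists if and only if the generator is symmetric
about its mean. In that case there is one with
\[
\av{\left(\frac{\varepsilon(x,l)}{\varepsilon(x,L)}\right)^q}
\asymp\left(\frac Ll\right)^{\kappa_0(q)},\qquad l\le L,\quad|q|<q_*,
\]
and its $\tau$ is linear for $q\ge q_*$ and for $q\le-q_*$.
\end{theorem}

The choice $\kappa=\fb q^2$ gives the log-normal model, with $\mu=2\fb$ when
$\fb\le d/3$. This puts the relation of \cite{Ku} on a consistent footing. The
choice $\kappa=c(\cosh aq-1)$ gives a conformal field whose spectrum is not a
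parabola. It does not contradict \cite{PG}, where a fusion rule is also
assumed.

\section{Conclusions}

We imposed conformal symmetry on the dissipation measure, taken modulo a
constant factor. The symmetry does not force the log-normal model. It forces
$\Lambda(\Lambda+d)$ to be a convex function of $q^2$, and for weak
intermittency this describes the possible spectra completely. Among the
log-infinitely divisible spectra of Section 4, it selects exactly the
symmetric ones.

Two questions remain open: the full set of conformal spectra at finite $\fb$,
and whether the constant $d/2$ in (\ref{codim}) is the best possible. The
relations (\ref{var}), (\ref{bound}) and (\ref{codim}) contain no adjustable
parameters, so they can be used to test the symmetry in real flows.

\end{document}
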